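\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\fk}{\Bbbk}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\bp}{\mathbf p}
\newcommand{\cat}{\mathcal C_{Q,m}}
\DeclareMathOperator{\JFg}{GenJF}
\DeclareMathOperator{\GK}{GK}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\diag}{diag}

\title{Greene--Kleitman duality for quiver representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

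\begin{document}

\begin{abstract}
Garver, Patrias, and Thomas attached to a quiver representation the Jordan form of its generic nilpotent endomorphism. In type $A$ this is the Greene--Kleitman partition of a poset. We define a Greene--Kleitman partition for every representation of every quiver, by maximizing a number of generators over filtrations. It bounds the generic Jordan form, and gives it exactly once scalars are replaced by large matrices. The two partitions coincide for all representations in types $A$ and $D$, and on all minuscule subcategories. For every Dynkin quiver they have the same largest part and the same number of parts. The last statement rests on a saturation theorem for morphisms, which also decides when one representation of a Dynkin quiver embeds in another. Finally, for an arbitrary quiver, we give an exact piecewise-linear formula for the generic Jordan form in terms of the multiplicities of the indecomposable summands.
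\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Computing the generic Jordan form}

Let $Q$ be a finite quiver, and let $X$ be a finite-dimensional representation of $Q$ over an algebraically closed field $\fk$ of any characteristic. A nilpotent endomorphism of $X$ acts on the vector space $X_i$ at each vertex $i$. Garver, Patrias, and Thomas \cite{GPT} showed that its Jordan form there is constant on a dense open set of nilpotent endomorphisms. We write $\JFg(X)^i$ for this partition of $\dim X_i$.

This invariant is the basis of their extension of the Robinson--Schensted--Knuth correspondence. Let $Q$ be Dynkin, let $m$ be a minuscule vertex, and let $\cat$ consist of the direct sums of indecomposables supported at $m$. Then $\JFg$ gives a bijection from the isomorphism classes in $\cat$ to the reverse plane partitions on a minuscule poset, and it can be computed by toggling.

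In type $A$ there is also a closed description. The summands of $X$ supported at $i$ form a poset, and $\JFg(X)^i$ is its Greene--Kleitman partition: the number of boxes in the first $k$ columns is the largest size of a union of $k$ antichains. It is pointed out in \cite[Section 6.1]{GPT} that this has no evident counterpart in other types, where one summand can contribute several dimensions to $X_i$.

\begin{question}
How can $\JFg(X)$ be computed for an arbitrary representation $X$? What takes the place of the Greene--Kleitman partition?
\end{question}

\begin{example}\label{ex:intro1}
Let $Q$ be the $D_4$ quiver with arrows from vertices $2,3,4$ to vertex $1$. We name indecomposables by their dimension vectors. Let
$$X=1100\oplus 2111\oplus 1011.$$
There are nonzero maps $1100\to2111\to1011$. At vertex $1$, the first is the inclusion of a line $\ell$ in a plane, and the second is the quotient by the same line. Thus $\JFg(X)^1=(2,2)$. The answer depends on the relative position of subspaces, which a partial order on the three summands does not record.
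\end{example}

\subsection{A min-max formula}

Write $X=\bigoplus_x M_x^{p_x}$, with the $M_x$ indecomposable and pairwise non-isomorphic. Then $\End(X)/\rad\End(X)=\prod_x\Mat_{p_x}(\fk)$. Let $\fn\subset\End(X)$ be the preimage of the strictly triangular matrices. It is a nilpotent algebra, and $X_i$ is an $\fn$-module. For an $\fn$-module $U$, let $\gamma(U)=\dim U/\fn U$ be its minimal number of generators. Define
\begin{equation}\label{eq:dk}
d_k(X,i)=\max\ \sum_{j=1}^k\gamma(U_j/U_{j-1}),
\end{equation}
where the maximum is over chains of $\fn$-submodules
$$0=U_0\subseteq U_1\subseteq\dots\subseteq U_k\subseteq X_i.$$
For a poset, the submodules are the order filters, a minimal generating set of $U_j/U_{j-1}$ is an antichain, and \eqref{eq:dk} becomes the largest size of a union of $k$ antichains.

Our first result holds with no assumption on $Q$ or $X$.

\begin{theorem}\label{th:stable}
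Let $X$ be a representation of $Q$, and let $i$ be a vertex.
\begin{enumerate}
\item There is a partition $\GK(X)^i$ of $\dim X_i$ whose first $k$ columns contain $d_k(X,i)$ boxes, for every $k$.
\item We have $\JFg(X)^i\leq\GK(X)^i$ in dominance order.
\item For all sufficiently large $n$, a generic element of $\fn\otimes\Mat_n(\fk)$ acts on $X_i\otimes\fk^n$ with the Jordan form obtained from $\GK(X)^i$ by repeating each part $n$ times.
\end{enumerate}
\end{theorem}

We call $\GK(X)^i$ the \emph{Greene--Kleitman partition} of $X$ at $i$. The next theorem gives two situations in which it is the generic Jordan form itself.

\begin{theorem}\label{th:exact}
We have $\JFg(X)^i=\GK(X)^i$ in each of the following cases.
\begin{enumerate}
\item Every indecomposable summand of $X$ has dimension at most $2$ at $i$. This covers every vertex of every representation of a quiver of type $A_n$ or $D_n$.
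\item The quiver $Q$ is Dynkin, and $X\in\cat$ for a minuscule vertex $m$.
\end{enumerate}
\end{theorem}

Part (2) supplies Greene--Kleitman invariants for the bijection of \cite{GPT} in all types, including $E_6$ and $E_7$.

\begin{example}
In Example \ref{ex:intro1}, the module $X_1$ has two generators, and so does its two-dimensional submodule $\fn X_1$. No submodule needs three. Hence $d_1=2$ and $d_2=4$, which gives $\GK(X)^1=(2,2)$.
\end{example}

\subsection{Dilworth's theorem and Hall's theorem for Dynkin quivers}

For posets, the case $k=1$ of Greene--Kleitman duality is Dilworth's theorem. Its counterpart holds for all Dynkin quivers.

\begin{theorem}\label{th:dilworth}
Let $Q$ be Dynkin, and let $X$ be any representation. Then $\JFg(X)^i$ and $\GK(X)^i$ have the same largest part and the same number of parts. In particular, the number of Jordan blocks of a generic nilpotent endomorphism at $i$ is the largest number of generators needed by an $\fn$-submodule of $X_i$.
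\end{theorem}

The same method gives a counterpart of Hall's marriage theorem. For representations $X,Y$ and a subspace $U\subseteq X_i$, write $\Hom(X,Y)U$ for the span in $Y_i$ of the images of $U$ under all morphisms.

\begin{theorem}\label{th:hall}
Let $X$ and $Y$ be representations of a Dynkin quiver. The largest rank at $i$ of a morphism $X\to Y$ is
$$\dim X_i-\max_{U\subseteq X_i}\bigl(\dim U-\dim\Hom(X,Y)U\bigr).$$
Moreover, the following are equivalent:
\begin{enumerate}
\item $X$ embeds in $Y$;
\item $X^n$ embeds in $Y^n$ for some $n\geq1$;
\item $\dim\Hom(X,Y)U\geq\dim U$ for all $i$ and all subspaces $U\subseteq X_i$.
\end{enumerate}
\end{theorem}

We have not proved that $\JFg=\GK$ for all Dynkin quivers. The open cases are at the ten vertices of $E_6$, $E_7$, and $E_8$ whose coefficient in the highest root exceeds $2$. For general quivers the equality is false; see Example \ref{ex:wild}.

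\subsection{A piecewise-linear formula}

The last result is exact for every quiver. It replaces the description of the Greene--Kleitman partition by unions of chains.

Fix pairwise non-isomorphic indecomposables $M_1,\dots,M_s$. Let $F_x=(M_x)_i$ and $F=\bigoplus_xF_x$, with dimensions $f_x$ and $f$. Let $\fr$ be the radical of $\End(\bigoplus_xM_x)$. For indeterminates $u_1,\dots,u_s$, let $\diag(u)$ act on $F_x$ by $u_x$. For $0\leq r\leq f$, define $S_r$ to be the set of $e\in\mathbb N^s$ such that the monomial $\prod_xu_x^{f_x-e_x}$ occurs in a minor of size $f-r$ of
$$\diag(u)-R\ \in\ \End(F)[u_1,\dots,u_s]$$
for some $R\in\fr$.

\begin{theorem}\label{th:pl}
Let $X=\bigoplus_xM_x^{p_x}$ with $\bp\in\mathbb N^s$, and let $\lambda=\JFg(X)^i$. Then $\lambda$ has at most $f$ parts, and for $0\leq r\leq f$,
$$\lambda_1+\dots+\lambda_r=\max_{e\in S_r}\ \sum_xe_xp_x.$$
\end{theorem}

Thus the partial sums of the generic Jordan form are convex piecewise-linear functions of the multiplicities. For a Dynkin quiver, finitely many lattice polytopes determine $\JFg$ on all representations.

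Theorems \ref{th:stable}, \ref{th:exact}(1), and \ref{th:pl} use only the action of $\End(X)$ on $X_i$. They therefore hold for modules over any finite-dimensional algebra.

\subsection{Connections to previous work}

\subsubsection{Generic Jordan forms}
The partition of a poset is due to Greene and Kleitman \cite{GK,Gr}. Gansner \cite{Ga} and Saks \cite{Sa} identified it with a generic Jordan form; see \cite{BF} for a survey. After \cite{GPT}, Dequ\^ene \cite{De1,De2} and Dequ\^ene and Roy \cite{DR} studied the recovery of $X$ from $\JFg(X)$ in type $A$ and for gentle algebras. For commutative Artinian rings, the largest number of generators of an ideal is Watanabe's Dilworth number \cite{Wa}.

\subsubsection{Noncommutative rank}
We deduce Theorem \ref{th:stable} from the min-max theorem for noncommutative rank \cite{FR,IQS}. By \cite{IQS}, the numbers $d_k$ can then be computed in deterministic polynomial time from a basis of $\fn$. Lemma \ref{lem:two}, the main step in Theorem \ref{th:exact}(1), is a weighted form of a theorem of Iwata and Murota \cite{IM}, and is essentially contained in work of Iwamasa \cite{Iw}. We include a short proof. It combines the adjustment of potentials used by Hirai \cite{Hi} with the study of cycles in abelian covers found in Friedman \cite{Fr}.

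\subsubsection{Ranks of morphisms}
Crawley-Boevey \cite{CB} showed that generic ranks of morphisms of quiver representations need not scale with direct powers, and Example \ref{ex:wild} uses the same skew-symmetric obstruction. Kerkmann and Reineke \cite{KR} gave numerical criteria for $X^n$ to embed in $Y^n$ for some $n$. Fei \cite{Fe} proved related saturation results for general presentations by cluster mutation. Our argument uses Reineke's monoid of generic extensions \cite{Re} instead.

\section{Nilpotent endomorphisms and filtrations}

In this section, we fix notation, recall the theorem on noncommutative rank, and prove Theorem \ref{th:stable}.

\subsection{Notation}

For a partition $\lambda$, let
$$\sigma_r(\lambda)=\lambda_1+\dots+\lambda_r,\qquad c_k(\lambda)=\sum_j\min(\lambda_j,k).$$
If a nilpotent operator $N$ has Jordan form $\lambda$, then $c_k(\lambda)=\dim\ker N^k$. For partitions of the same number, $\lambda\leq\nu$ means that $\sigma_r(\lambda)\leq\sigma_r(\nu)$ for all $r$. Equivalently, $c_k(\lambda)\geq c_k(\nu)$ for all $k$. We write $\lambda^{[n]}$ for the partition in which each part of $\lambda$ is repeated $n$ times, and $\Mat_n$ for $\Mat_n(\fk)$.

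Rank is lower semicontinuous, so the generic Jordan form in an irreducible family of nilpotent operators is the largest one that occurs. Every nilpotent endomorphism of $X$ is conjugate to an element of $\fn$. Hence $\JFg(X)^i$ is the Jordan form on $X_i$ of a generic element of $\fn$. Any two choices of $\fn$ are conjugate, so $d_k(X,i)$ does not depend on the choice.

\subsection{Noncommutative rank}

Let $\cA\subseteq\Hom(V,W)$ be a linear space of maps between finite-dimensional vector spaces. Set
$$\delta(\cA)=\max_{U\subseteq V}\,(\dim U-\dim\cA U).$$
Every element of $\cA$ has a kernel of dimension at least $\delta(\cA)$.

\begin{theorem}[\cite{FR,IQS}]\label{th:ncrank}
For all sufficiently large $n$, the smallest dimension of the kernel of an element of $\cA\otimes\Mat_n$ is $n\,\delta(\cA)$.
\end{theorem}

Since $\cA(U+U')=\cA U+\cA U'$ and $\cA(U\cap U')\subseteq\cA U\cap\cA U'$, the subspaces attaining $\delta(\cA)$ are closed under intersection. There is therefore a smallest one. If $V=W$, it is preserved by every $g\in GL(V)$ with $g\cA g^{-1}=\cA$.

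\subsection{The Greene--Kleitman partition}

Let $V=X_i$. We let $\fn$ act diagonally on $V^k$, and define
$$S(v_1,\dots,v_k)=(0,v_1,\dots,v_{k-1}).$$
Projection to the last coordinate gives an isomorphism
\begin{equation}\label{eq:ker}
\ker(N-S)\simeq\ker N^k.
\end{equation}
Let $\cA_k\subseteq\End(V^k)$ be the span of $\fn$ and $S$.

\begin{lemma}\label{lem:delta}
We have $\delta(\cA_k)=d_k(X,i)$.
\end{lemma}

\begin{proof}
Given a chain of submodules as in \eqref{eq:dk}, let $U=U_1\oplus\dots\oplus U_k$. Then $\cA_kU=\bigoplus_j(\fn U_j+U_{j-1})$, so
$$\dim U-\dim\cA_kU=\sum_j\gamma(U_j/U_{j-1}).$$
It remains to show that the smallest subspace $U$ attaining $\delta(\cA_k)$ has this form.

For $c\in\fk^\times$, conjugation by $\diag(c,c^2,\dots,c^k)$ fixes $\fn$ and rescales $S$. Thus $U$ is preserved by all these maps, and so $U=\bigoplus_jU_j$. The map $1+S$ commutes with $\cA_k$, so $SU\subseteq U$, which says that $U_{j-1}\subseteq U_j$. For $N\in\fn$, conjugation by $1+N$ preserves $\fn$ and fixes $S$. Hence each $U_j$ is a submodule.
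\end{proof}

\begin{proof}[Proof of Theorem \ref{th:stable}]
For $k\geq\dim V$, a composition series shows that $d_k=\dim V$. Take $n$ large enough that Theorem \ref{th:ncrank} applies to $\cA_k$ for all $k\leq\dim V$.

A generic element of $\cA_k\otimes\Mat_n$ has the form $\hat N-S\otimes C$, with $\hat N\in\fn\otimes\Mat_n$ and $C$ invertible. Multiplying by $C^{-1}$ preserves the kernel and carries $\fn\otimes\Mat_n$ to itself, so we may take $C=1$. By \eqref{eq:ker} and Lemma \ref{lem:delta}, a generic $\hat N$ therefore satisfies
$$\dim\ker\hat N^k=n\,d_k$$
for all $k\leq\dim V$. The same holds for larger $k$, since $\fn^{\dim V}V=0$. The successive differences of the left-hand side are weakly decreasing. This proves (1) and (3).

For $N\in\fn$, we have $\dim\ker N^k=\dim\ker(N-S)\geq\delta(\cA_k)=d_k$. This proves (2).
\end{proof}

\section{Presentations over the power series ring}

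In this section, we move the multiplicities of the summands into the exponents of a matrix of fixed size, and deduce Theorem \ref{th:pl}. We keep the notation introduced before that theorem.

Let $\cO=\fk[[t]]$. A vector space with a nilpotent operator is an $\cO$-module, and the parts of the Jordan form are the exponents of its elementary divisors. If the module is the cokernel of an $f\times f$ matrix $T$ and has Jordan form $\lambda$, then $\lambda$ has at most $f$ parts. By the Smith normal form,
\begin{equation}\label{eq:smith}
|\lambda|-\sigma_r(\lambda)=\text{the least valuation of a minor of $T$ of size $f-r$.}
\end{equation}
Write $t^{\bp}$ for $\diag(t^{p_1},\dots,t^{p_s})$.

\begin{lemma}\label{lem:present}
Let $X=\bigoplus_xM_x^{p_x}$.
\begin{enumerate}
\item Let $n\geq1$, and let $\hat N\in\fn\otimes\Mat_n$ be generic. There is $\hat R\in\fr\otimes\Mat_n(\cO)$ such that $X_i\otimes\fk^n$, with $t$ acting by $\hat N$, is the cokernel of $t^{\bp}-\hat R$ on $F\otimes\cO^n$.
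\item For every $R\in\fr$, the cokernel of $t^{\bp}-R$ on $F\otimes\cO$ is isomorphic to $X_i$, with $t$ acting by some nilpotent endomorphism of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the entries $\rho_{ab}$ lie in the radical, then $1+\rho_{11}$ is invertible, and the matrices
\begin{equation}\label{eq:schur}
\begin{pmatrix}1+\rho_{11}&\rho_{12}\\ \rho_{21}&D+\rho_{22}\end{pmatrix}
\quad\text{and}\quad D+\rho_{22}-\rho_{21}(1+\rho_{11})^{-1}\rho_{12}
\end{equation}
have isomorphic cokernels. The second is again $D$ plus an element of the radical. In (2), this lets us remove the summands with $p_x=0$. In (1), we can extend $\hat R$ by zero to those summands. So assume that all $p_x$ are positive.

(1) The module is the cokernel of $t-\hat N$. The image of $\hat N$ in $\Mat_{p_x}\otimes\Mat_n$ is block strictly triangular, with invertible blocks next to the diagonal. It is therefore conjugate to $J_x\otimes1$, where $J_x$ is a Jordan block of size $p_x$. Row and column operations over $\fk[t]$ turn $t-J_x$ into $\diag(1,\dots,1,t^{p_x})$. Applying them for every $x$ brings $t-\hat N$ to the first form in \eqref{eq:schur}, with $D=t^{\bp}$.

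(2) Let $N$ map each copy of $M_x$ identically to the next copy, and map the last copy of $M_x$ to the first copies of the $M_y$ by $R$. Modulo the radical, $N$ is a sum of Jordan blocks, so it is nilpotent. Eliminating all copies but the first from the presentation $t-N$ leaves $t^{\bp}-R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:pl}]
Let $b$ be the minimum of $\sum_x(f_x-e_x)p_x$ over $e\in S_r$. Since $|\lambda|=\sum_xf_xp_x$, we must show that $|\lambda|-\sigma_r(\lambda)=b$.

Apply Lemma \ref{lem:present}(1) with $n=1$. It shows that $\lambda$ has at most $f$ parts. Every minor of size $f-r$ of $t^{\bp}-\hat R$ has valuation at least $b$, so $|\lambda|-\sigma_r(\lambda)\geq b$ by \eqref{eq:smith}.

Conversely, choose $R\in\fr$ and a minor of $\diag(u)-R$ containing a monomial that attains $b$. For generic $c\in(\fk^\times)^s$, substituting $u_x=c_xt^{p_x}$ gives this minor valuation exactly $b$. The matrix $\diag(c)t^{\bp}-R$ has the same cokernel as $t^{\bp}-\diag(c)^{-1}R$, up to isomorphism, and $\diag(c)^{-1}R\in\fr$. By Lemma \ref{lem:present}(2), some nilpotent endomorphism has a Jordan form $\nu$ with $|\nu|-\sigma_r(\nu)\leq b$. As $\lambda\geq\nu$, the result follows.
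\end{proof}

\section{Summands of dimension at most two}

In this section, we prove Theorem \ref{th:exact}(1). We first compare determinants with scalar and matrix coefficients, and then apply the comparison to the presentations of Lemma \ref{lem:present}.

\subsection{Block systems}

A \emph{block system} is a finite bipartite multigraph with a vector space at each vertex and a linear map $\phi_h$ along each edge $h$. The maps go from one class of vertices, the \emph{sources}, to the other, the \emph{targets}. We require that the direct sum $A$ of the source spaces and the direct sum $B$ of the target spaces have the same dimension.

The system satisfies \emph{Hall's condition} if the following holds. Whenever we choose a subspace at each source, the images of these subspaces span subspaces at the targets whose total dimension is at least as large.

\begin{lemma}\label{lem:forest}
If a block system on a forest satisfies Hall's condition, then $\sum_h\phi_h:A\to B$ is invertible.
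\end{lemma}

\begin{proof}
We use induction on the number of vertices. Hall's condition forces the space at an isolated vertex to be zero, so we may delete such vertices. If any vertex remains, there is a leaf, with a single edge $h$.

If the leaf is a source, then $\phi_h$ is injective. Delete the leaf, and replace the adjacent space by the cokernel of $\phi_h$. If the leaf is a target, then $\phi_h$ is surjective. Delete the leaf, and replace the adjacent space by the kernel of $\phi_h$. In both cases Hall's condition persists. The original map is block triangular, and its diagonal blocks are an isomorphism and the map of the smaller system.
\end{proof}

For each edge $h$, let $Z_h$ be an $n\times n$ matrix of new indeterminates. Let $\Sigma_n$ be the set of vectors $a=(a_h)$ such that $\det(\sum_h\phi_h\otimes Z_h)$ contains a monomial of degree $a_h$ in the entries of $Z_h$ for every $h$.

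\begin{lemma}\label{lem:two}
Suppose that every space in a block system has dimension at most $2$, and that $\Sigma_n$ is nonempty. Then $\Sigma_1$ is nonempty, and for all real edge weights $w=(w_h)$,
$$\min_{a\in\Sigma_n}\langle a,w\rangle\geq n\min_{a\in\Sigma_1}\langle a,w\rangle.$$
\end{lemma}

\begin{proof}
Both sides are continuous and homogeneous in $w$. We may therefore assume that $w$ is integral, and that
\begin{equation}\label{eq:generic}
\sum_hc_hw_h\neq0\quad\text{for every nonzero vector $c$ with entries in $\{0,\pm1,\pm2\}$.}
\end{equation}

A \emph{potential} is a finite decreasing $\mathbb Z$-filtration on each space, such that $\phi_h$ sends the part of degree at least $j$ into the part of degree at least $j-w_h$. Potentials exist, since we can put all the targets in high degree. The \emph{value} of a potential is
$$\sum_jj\,(\dim\gr^jA-\dim\gr^jB).$$
Expanding the determinant in bases adapted to the filtrations shows that $\langle a,w\rangle$ is at least $n$ times the value, for every $a\in\Sigma_n$. In particular the values are bounded above. Choose a potential with the largest value $\theta$.

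We form a \emph{graded system}. Its vertices are the pairs $(v,j)$ for which the $j$-th graded piece at $v$ is nonzero. For an edge $h$ from $v$ to $v'$, it has an edge from $(v,j)$ to $(v',j-w_h)$ whenever both vertices exist, carrying the map induced by $\phi_h$.

The graded system satisfies Hall's condition. Suppose that some subspaces $A'$ at its sources had images spanning subspaces $B'$ of smaller total dimension. Raise the degrees of $A'$ and $B'$ by one: that is, replace each filtration step of degree $j+1$ by the preimage of the chosen subspace of $\gr^j$. The result is a potential of value $\theta+\dim A'-\dim B'>\theta$, a contradiction.

We claim that the graph of the graded system is a forest. Each original vertex has at most two lifts, and so does each original edge. Suppose that $C$ is a cycle. Let $c_h$ be the number of lifts of $h$ that $C$ traverses from source to target, minus the number it traverses in the other direction. The total change of degree around $C$ is zero, so $\sum_hc_hw_h=0$. By \eqref{eq:generic}, every $c_h$ vanishes. Thus, for each edge $h$ in the image of $C$, both lifts of $h$ lie on $C$, and they are traversed in opposite directions.

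The two lifts of an edge have no common endpoint. It follows that $C$ is a two-sheeted covering of its image, and hence that the image is a cycle. But a connected double cover of a cycle goes around it twice in the same direction. This contradiction proves the claim.

By Lemma \ref{lem:forest}, the sum of the maps in the graded system is invertible. Its determinant is obtained by setting every $z_h=1$ in the part of $\det(\sum_hz_h\phi_h)$ of weight $\theta$. Hence some $a\in\Sigma_1$ has $\langle a,w\rangle=\theta$, while $\langle a,w\rangle\geq n\theta$ on $\Sigma_n$.
\end{proof}

\subsection{Application to Jordan forms}

\begin{proof}[Proof of Theorem \ref{th:exact}(1)]
Let the $M_x$ be the summands that occur in $X$, so that $f_x\leq2$. Write $\lambda=\JFg(X)^i$ and $\nu=\GK(X)^i$. Take $n$ as in Theorem \ref{th:stable}(3). By Lemma \ref{lem:present}(1), the cokernel of some $\hat T=t^{\bp}-\hat R$ has Jordan form $\nu^{[n]}$. In particular $\nu$ has at most $f$ parts. By Theorem \ref{th:stable}(2), it is enough to show that $\sigma_r(\nu)\leq\sigma_r(\lambda)$ for $r\leq f$.

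Define a block system as follows. The sources are the $F_x$ together with $r$ extra copies of $\fk$, and so are the targets. There are three kinds of edges:
\begin{itemize}
\item the identity map from the source $F_x$ to the target $F_x$, of weight $p_x$;
\item the maps $F_x\to F_y$ induced by a basis of $\rad(M_x,M_y)$, of weight $0$;
\item a map from each extra source to each basis vector of each $F_x$, and a map from each $F_x$ to each extra target for each coordinate function, all of weight $0$.
\end{itemize}

For scalar coefficients, the matrix of this system is $\diag(u)-R$ with a border of $r$ generic rows and $r$ generic columns. Every monomial in $u$ that occurs in its determinant occurs in a minor of $\diag(u)-R$ of size $f-r$. By Theorem \ref{th:pl},
$$\min_{a\in\Sigma_1}\langle a,w\rangle\geq|\lambda|-\sigma_r(\lambda).$$

By \eqref{eq:smith}, the matrix $\hat T$ has a minor of size $n(f-r)$ and valuation $n(|\nu|-\sigma_r(\nu))$. Up to sign, this minor is the determinant of $\hat T$ bordered by $nr$ unit rows and $nr$ unit columns. It is therefore a specialization of $\det(\sum_h\phi_h\otimes Z_h)$ in which $Z_h\in t^{w_h}\Mat_n(\cO)$. Thus $\Sigma_n$ is nonempty, and Lemma \ref{lem:two} gives
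$$n(|\nu|-\sigma_r(\nu))\geq\min_{a\in\Sigma_n}\langle a,w\rangle\geq n(|\lambda|-\sigma_r(\lambda)).$$
Since $|\nu|=|\lambda|$, this is the required inequality.

In types $A_n$ and $D_n$, the coefficients of a positive root are at most $2$. The last sentence of part (1) follows from Gabriel's theorem.
\end{proof}

\section{Dynkin quivers}

Throughout this section, $Q$ is Dynkin. We show that generic extensions commute with direct powers, and deduce the same for generic cokernels. This yields Theorems \ref{th:dilworth} and \ref{th:hall}. We then treat the minuscule subcategories.

Number the indecomposables $L_1,\dots,L_\kappa$ compatibly with the Auslander--Reiten quiver, so that
\begin{equation}\label{eq:order}
\Hom(L_b,L_a)=0\ \text{ for }a<b,\qquad\Ext^1(L_a,L_b)=0\ \text{ for }a\leq b.
\end{equation}
Recall that $\End(L_a)=\fk$.

\subsection{Generic extensions}

For representations $M$ and $M'$, a generic extension $0\to M'\to E\to M\to0$ has a well-defined middle term, denoted $M*M'$.

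\begin{theorem}[Reineke \cite{Re}]\label{th:reineke}
The operation $*$ is associative on isomorphism classes. The resulting monoid is generated by the simple representations $S_j$, with the following defining relations. If $j$ and $l$ are not adjacent, then $S_j*S_l=S_l*S_j$. If they are adjacent and $\Ext^1(S_j,S_l)\neq0$, then
$$S_j*S_l*S_j=S_j*S_j*S_l,\qquad S_l*S_j*S_l=S_j*S_l*S_l.$$
\end{theorem}

\begin{proposition}\label{prop:frob}
For all $M$, $M'$, and $n$, we have $(M*M')^n\simeq M^n*(M')^n$, where exponents denote direct sums.
\end{proposition}

\begin{proof}
We first check that the elements $S_j^n$ satisfy the relations of Theorem \ref{th:reineke}. This is clear for non-adjacent vertices. Otherwise let $P=S_j*S_l$, so that $S_j^n*S_l^n=P^n$. Both sides of the first relation become $P^n\oplus S_j^n$, and both sides of the second become $P^n\oplus S_l^n$. Hence $S_j\mapsto S_j^n$ extends to an endomorphism $\Phi$ of the monoid. It suffices to show that $\Phi(M)=M^n$.

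Number the vertices so that $\Ext^1(S_j,S_l)=0$ for $j\geq l$. Every representation of dimension vector $\mathbf d$ is then an iterated extension of $S_1^{d_1},S_2^{d_2},\dots$ in this order. So $S_1^{d_1}*S_2^{d_2}*\cdots$ is the representation of dimension vector $\mathbf d$ with a dense orbit, that is, the one without self-extensions. Since neither $L_a$ nor $L_a^n$ has self-extensions, we get $\Phi(L_a)=L_a^n$.

By \eqref{eq:order}, a general $M=\bigoplus_aL_a^{p_a}$ equals $L_1^{p_1}*\dots*L_\kappa^{p_\kappa}$. Applying $\Phi$ gives $M^n$.
\end{proof}

\subsection{Generic cokernels}

There are finitely many isomorphism classes in each dimension vector. Thus, in any linear space of morphisms, the cokernel has a constant isomorphism class on a dense open set. We call this the \emph{generic cokernel}.

\begin{lemma}\label{lem:onestep}
Let $L$ be indecomposable, and let $C$ be the generic cokernel of $L^p\to M$. Then $C^n$ is the generic cokernel of $L^{pn}\to M^n$.
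\end{lemma}

\begin{proof}
Summands of $M$ that receive no map from $L$ split off from the cokernel, so we may assume that there are none. Write $M=L^c\oplus M_0$, where $M_0$ has no summand $L$. The component $L^p\to L^c$ of a generic map has full rank. If $p\leq c$, the cokernel is $L^{c-p}\oplus M_0$, and the claim is clear. If $p>c$, it is the generic cokernel of $L^{p-c}\to M_0$. So assume that $M=M_0$.

The cokernel of a map is the degree zero cohomology of its cone in $D^b(Q)$. It is therefore enough to prove the corresponding statement for cones.

Using reflection functors, identify $D^b(Q)$ with the derived category of an orientation for which $L$ is simple projective. Every indecomposable object that receives a nonzero map from $L$ is a representation for this orientation. Reflect once more, at the vertex of $L$, to obtain an orientation $Q'$. Then $M$ and $L[1]$ are both representations of $Q'$. Moreover,
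$$\Hom(L^p,M)=\Ext^1_{Q'}(L[1]^p,M),$$
and the cone of a map is the middle term of the corresponding extension. The generic cone is thus $L[1]^p*M$, and Proposition \ref{prop:frob} for $Q'$ completes the proof.
\end{proof}

\begin{proposition}\label{prop:sat}
Let $\cH$ be either $\Hom(X,Y)$ or $\rad(X,Y)$, and let $C$ be its generic cokernel. Then the generic cokernel of $\cH\otimes\Mat_n\subseteq\Hom(X^n,Y^n)$ is $C^n$.
\end{proposition}

\begin{proof}
Write $X=\bigoplus_aL_a^{p_a}$. In the first case, let $Y_a=Y$ for every $a$. In the second, let $Y_a$ be the sum of the summands $L_b$ of $Y$ with $b>a$. In both cases $Y_{a+1}$ is a direct summand of $Y_a$, and
$$\cH=\bigoplus_a\Hom(L_a^{p_a},Y_a).$$
Let $C_a$ be the generic cokernel of $\bigoplus_{b\geq a}L_b^{p_b}\to Y_a$, among the maps allowed by $\cH$. Then $C=C_1\oplus Y/Y_1$. We show by descending induction that $C_a$ is replaced by $C_a^n$ when $X$ and $Y$ are replaced by $X^n$ and $Y^n$. The induction starts at $a=\kappa+1$, where we put $Y_{\kappa+1}=Y_\kappa$ and the map is zero.

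Choose the components with $b>a$ generically, and let $I\subseteq Y_a$ be their image. Then $Y_a/I\simeq C_{a+1}\oplus Y_a/Y_{a+1}$. The representation $I$ is a quotient of a sum of copies of the $L_b$ with $b>a$. By \eqref{eq:order} and heredity, $\Ext^1(L_a,I)=0$. Hence
$$\Hom(L_a,Y_a)\to\Hom(L_a,Y_a/I)$$
is surjective. It follows that $C_a$ is the generic cokernel of
$$L_a^{p_a}\to C_{a+1}\oplus Y_a/Y_{a+1}.$$
Now apply Lemma \ref{lem:onestep}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:hall}]
By Proposition \ref{prop:sat}, the largest rank at $i$ of a morphism $X^n\to Y^n$ is $n$ times the largest rank at $i$ of a morphism $X\to Y$. Taking $n$ large, the formula follows from Theorem \ref{th:ncrank}. A generic morphism has the largest rank at all vertices simultaneously. The equivalence of (1), (2), and (3) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:dilworth}]
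Write $\lambda=\JFg(X)^i$ and $\nu=\GK(X)^i$, and write $\ell(\cdot)$ for the number of parts. Since $\lambda\leq\nu$, we have $\ell(\lambda)\geq\ell(\nu)$ and $\lambda_1\leq\nu_1$.

Let the $M_x$ be the summands that occur in $X$. Let $b$ be the corank on $F$ of a generic element of $\fr$. The number of Jordan blocks of an $\cO$-module is the corank of a presentation at $t=0$. So Lemma \ref{lem:present}(2) gives $\ell(\lambda)\leq b$. For large $n$, Lemma \ref{lem:present}(1) and Theorem \ref{th:stable}(3) show that $n\ell(\nu)$ is the corank of some element of $\fr\otimes\Mat_n$. By Proposition \ref{prop:sat}, this corank is at least $nb$. Hence $\ell(\lambda)=\ell(\nu)=d_1(X,i)$.

If $X_i\neq0$, let $k=\nu_1-1$. Theorem \ref{th:stable}(3) implies that $\fn^kX_i\neq0$. By \eqref{eq:order}, the indecomposable summands of $X$, listed with repetition, can be ordered so that $\fn$ is spanned by maps from a summand to a later one. There is therefore a sequence of $k+1$ distinct summands, with maps between consecutive ones, whose composite is nonzero at $i$. The sum $N$ of these maps satisfies $N^kX_i\neq0$. Thus $\lambda_1\geq\nu_1$.
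\end{proof}

\subsection{Minuscule subcategories}

We use two standard inequalities for a short exact sequence of finite-length $\cO$-modules. If the submodule, the module, and the quotient have Jordan forms $\alpha$, $\mu$, and $\beta$, then
\begin{equation}\label{eq:ses}
\sigma_r(\alpha)+\sigma_{r'}(\beta)\leq\sigma_{r+r'}(\mu),\qquad
\sigma_r(\mu)\leq\sigma_r(\alpha)+\sigma_r(\beta).
\end{equation}
Both follow from the fact that $\sigma_r$ is the largest length of a submodule with $r$ generators.

We also use the construction of the bijection in \cite[Sections 3.5 and 4.2]{GPT}. It shows that every $X\in\cat$ is obtained from the zero representation of some orientation by steps of the following two kinds.
\begin{enumerate}
\item[(a)] The vertex $j$ is a source, $Y$ has no summand $S_j$, and $Y$ is replaced by its reflection $Y'=R_j^-(Y)$. Let $\mu$ be the multiset union of the $\JFg(Y)^l$ over the neighbours $l$ of $j$. For some $\epsilon\in\{0,1\}$ and all $r\geq1$,
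$$\sigma_r(\JFg(Y')^j)=\sigma_{2r-\epsilon}(\mu)-\sigma_{r-\epsilon}(\JFg(Y)^j).$$
\item[(b)] The vertex $j$ is a sink, $Y$ has no summand $S_j$, and $Y$ is replaced by $Y'=Y\oplus S_j^c$. This adds $c$ to the largest part of the generic Jordan form at $j$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{th:exact}(2)]
We show that the equality $\JFg=\GK$ at all vertices passes from $Y$ to $Y'$.

In step (a), reflection identifies $\End(Y)$ with $\End(Y')$. In step (b), we have $\Hom(Y,S_j)=0$, so endomorphisms of $Y'$ restrict to $Y$. In both cases the operators at a vertex other than $j$ are unchanged. By Theorem \ref{th:stable}(2), it remains to show that $\nu=\GK(Y')^j$ is at most $\JFg(Y')^j$.

Let $\lambda=\JFg(Y)^j=\GK(Y)^j$. Take $n$ large, and let $\hat N\in\fn\otimes\Mat_n$ be generic. In step (a), tensor the exact sequence
$$0\to Y_j\to\bigoplus_lY_l\to Y'_j\to0$$
with $\fk^n$. The Jordan forms of $\hat N$ on its terms are $\lambda^{[n]}$, $\mu^{[n]}$, and $\nu^{[n]}$. The first inequality in \eqref{eq:ses}, divided by $n$, gives
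$$\sigma_{r-\epsilon}(\lambda)+\sigma_r(\nu)\leq\sigma_{2r-\epsilon}(\mu).$$

In step (b), the module $Y'_j\otimes\fk^n$ has a submodule of Jordan form $\lambda^{[n]}$, with quotient of Jordan form $(c)^{[n]}$. The second inequality in \eqref{eq:ses} gives $\sigma_r(\nu)\leq\sigma_r(\lambda)+c$. In both cases $\sigma_r(\nu)\leq\sigma_r(\JFg(Y')^j)$ for all $r\geq1$.
\end{proof}

\section{Examples}

We finish with a complete calculation in type $D_4$, and an example showing that the inequality in Theorem \ref{th:stable}(2) can be strict.

\begin{example}
Let $Q$ be as in Example \ref{ex:intro1}. The summands not supported at vertex $1$ have no effect there, so let
\begin{align*}
X={}&1000^a\oplus1100^{b_2}\oplus1010^{b_3}\oplus1001^{b_4}\oplus2111^g\\
&\oplus1011^{c_2}\oplus1101^{c_3}\oplus1110^{c_4}\oplus1111^d.
\end{align*}
We claim that $\lambda=\JFg(X)^1$ has at most three parts, with
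$$\lambda_1=a+g+d+\max_{j\neq l}\,(b_j+c_l),\qquad\lambda_3=\min_jb_j+\min_lc_l.$$
The middle part is determined by $|\lambda|=\dim X_1$.

Refer to each summand by its exponent. The space of $g$ at vertex $1$ is a plane with three distinct lines $\ell_2,\ell_3,\ell_4$. The map $b_j\to g$ has image $\ell_j$, and the map $g\to c_l$ has kernel $\ell_l$. There is a nonzero map $b_j\to c_l$ exactly when $j\neq l$.

Up to sign, a minor of $\diag(u)-R$ of size $f-r$ is $\prod_xu_x^{f_x}$ times a minor of its inverse of size $r$. Each entry of the inverse is a sum over sequences of summands with nonzero composite. Such a sequence contains at most one $b_j$ and at most one $c_l$, and then $j\neq l$. Theorem \ref{th:pl} now gives the formula for $\lambda_1$. It also shows that $\lambda_1+\lambda_2$ must omit one $b_j$ and one $c_l$.

For the opposite inequality, we may assume that all multiplicities are positive, since the sets $S_r$ do not depend on them. Any two of the $b_j$ map isomorphically onto the plane, and the plane maps isomorphically onto any two of the $c_l$. Linking $a$ to one of the chosen $b_j$, and one of the chosen $c_l$ to $d$, produces a submodule with two generators that omits only the remaining $b_j$ and $c_l$. Finally, the maps
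$$a\to b_2,\quad b_2\oplus b_3\to g,\quad g\to c_3\oplus c_4,\quad b_4\to c_2,\quad c_2\to d$$
define an element of $\fr$ of corank $3$. So $\lambda$ has at most three parts.
\end{example}

\begin{example}\label{ex:wild}
Let $Q$ have three arrows from vertex $1$ to vertex $2$. Let $P$ be the indecomposable projective of dimension vector $(1,3)$. Let $Z_1=\fk^3$ and $Z_2=\bigwedge^2\fk^3$, with the arrows acting by $v\mapsto v\wedge e_j$ for the standard basis $e_1,e_2,e_3$. Then $\End(Z)=\fk$ and $\Hom(Z,P)=0$.

For $X=P\oplus Z$, we therefore have $\fn=\Hom(P,Z)=Z_1$. At vertex $2$, the element $v\in Z_1$ acts by $e_j\mapsto v\wedge e_j$, which has rank $2$ for $v\neq0$. Hence $\JFg(X)^2=(2,2,1,1)$. On the other hand, $\dim\fn U\geq\dim U$ for every subspace $U\subseteq P_2$. Thus $d_1=3$ and $d_2=6$, and $\GK(X)^2=(2,2,2)$.
\end{example}

By Theorem \ref{th:dilworth}, the number of parts cannot differ in this way for a Dynkin quiver.

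\begin{question}
Is $\JFg(X)=\GK(X)$ for every representation $X$ of a quiver of type $E_6$, $E_7$, or $E_8$?
\end{question}

\end{document}
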